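\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LD}{{\bf L}^2(\R^d)}
\newcommand{\Ld}{{\bf L}^2}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}

\title{A Sharp Threshold for Invariance without Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A representation is predefined if it is chosen before the classes to be separated are known, as are scattering transforms and kernels. We determine how much geometric variability it can absorb. Each class consists of the ${\bf C}^2$ deformations of a template of bandwidth $R$, with additive noise, both of size $\eps$. There is a sharp threshold at $\eps_R=2^{-(\log_2\log_2R)^2/4}$, up to a factor $\eps_R^{o(1)}$. Below it, one representation separates any two distinct templates with a constant margin. It comes from an operator on $\LD$ which is translation invariant, nonexpansive, norm preserving and uniformly Lipschitz continuous to diffeomorphisms, and which determines a template up to a small diffeomorphism with an optimal stability constant. Above the threshold, every map into the unit ball of a Hilbert space has, on some pair of templates, a margin smaller than any power of $1/R$. A network of polynomial size whose filters are taken from a template still separates the classes.
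\end{abstract}

\section{Introduction}

Two recordings of one object differ by a displacement of their points and by noise. This variability is known in advance, so one may hope to remove it with a representation designed once and for all, leaving only a linear classifier to be learned. Mallat \cite{Mallat} introduced scattering transforms with this aim. We determine how far the program can be carried, by scattering or by any other construction.

Write $L_\tau f(x)=f(x-\tau(x))$. All displacement fields $\tau$ are ${\bf C}^2$ and satisfy $\|\nabla\tau\|_\infty\le1/2$. As in \cite{Mallat}, their size is
\[
\|\tau\|_\star=\|\nabla\tau\|_\infty+\|H\tau\|_\infty ,
\]
where $H\tau$ is the Hessian, so translations have size zero. The problem posed in \cite{Mallat} is to find a nonexpansive operator $\Phi$ from $\LD$ to a Hilbert space such that
\begin{equation}\label{lip}
|\Phi(L_\tau f)-\Phi(f)|\le C\,\|\tau\|_\star\,\|f\| ,
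\end{equation}
and which tells different signals apart. The last requirement was left informal, although it carries the whole difficulty: the map $f\mapsto\|f\|$ is nonexpansive, preserves the norm and satisfies (\ref{lip}).

To make it quantitative, let $B$ be the closed unit ball of $\R^d$. The {\it templates} of bandwidth $R$ are the elements of
\[
\cB_R=\{f\in{\bf H}^1(\R^d):\ {\rm supp}\,f\subset B,\ \|f\|=1,\ \|\nabla f\|\le R\}.
\]
They are compared by elastic matching:
\[
D(f,h)=\inf_\tau\big(\|\nabla\tau\|_\infty+\|L_\tau f-h\|\big).
\]
We call $f$ and $h$ {\it distinct} if $D(f,h)\ge1/2$. The Hessian does not appear in $D$, so distinct templates cannot be matched even by a rough small diffeomorphism. For $0<\eps\le1/2$, the class of a template is
\[
\cO_\eps(f)=\{L_\tau f+e:\ \|\tau\|_\star\le\eps,\ \|e\|\le\eps\}.
\]

A {\it representation} is any map $\Psi$ from $\LD$ to the unit ball of a Hilbert space. No continuity or invariance is assumed, and every kernel bounded by $1$ defines one. Its {\it margin} on $(f,h)$ is the distance between the convex hulls of $\Psi(\cO_\eps(f))$ and $\Psi(\cO_\eps(h))$. If the margin is $\gamma$, an affine classifier with values at least $1$ on one class and at most $-1$ on the other has a weight vector of norm at least $2/\gamma$. The best guarantee available without learning the representation is
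\[
\gamma(R,\eps)=\sup_\Psi\ \inf\big\{\mbox{margin of $\Psi$ on $(f,h)$}:\ f,h\in\cB_R\mbox{ distinct}\big\}.
\]
Throughout the paper $R\ge16$ and
\[
k=\log_2\log_2R,\qquad \eps_R=2^{-k^2/4}.
\]
The main result, Theorem \ref{threshold}, proves that for large $R$
\[
\gamma(R,\eps)\ge1\ \mbox{ if }\eps\le k^{-Ck}\eps_R,\qquad
\gamma(R,\eps)\le\exp(-k^k)\ \mbox{ if }\eps\ge k^{Ck}\eps_R .
\]
Here $k^{Ck}=\eps_R^{-o(1)}$, and $\exp(-k^k)$ is smaller than any power of $1/R$.

The value of $\eps_R$ has a simple origin. On a patch of size $\ell$, a ${\bf C}^2$ diffeomorphism is affine up to an error $\ell^2$. Successive scales are therefore squares of one another, and $k$ layers reach the resolution $1/R$. Layer $j$ must be insensitive to about $\exp(2^j)$ positions, which costs a factor $2^{j/2}$ in a Hilbert space. The product of these factors is about $2^{k^2/4}$.

Section \ref{secnet} turns this count into a single operator on $\LD$ which is nonexpansive, preserves the norm, satisfies (\ref{lip}) for all $f$, and separates distinct templates by $\eps_R^{1+o(1)}$. Section \ref{seclim} proves the opposite bound for all representations. In particular, no nonexpansive operator satisfying (\ref{lip}) separates better than $\eps_R^{1-o(1)}$. Section \ref{secthr} derives the threshold, and shows that it is crossed when the filters may depend on a template.

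The analysis of scattering has mostly concerned energy and upper bounds. Norm preservation now holds for all Parseval filter banks with a low-pass channel \cite{Getter}. The stability theorem of \cite{Mallat} has a mixed scattering norm in place of $\|f\|$, and this norm diverges on a dense set \cite{FG}. The regularity needed on $\tau$ and the role of the frequency tiling are studied in \cite{NT,GT}. Other convolutional representations are treated in \cite{BM,WB}, and a statistical model of deformed templates in \cite{CLS}. These works do not bound the distance between representations from below in terms of a deformation distance. For exact group actions, such bounds are the subject of bilipschitz invariant theory \cite{CIM}, and the shift quotient of $\ell^2(\Z)$ has no bilipschitz embedding in a Hilbert space \cite{DR}. Lower bounds for kernels are classical for Boolean problems \cite{BES,DM}. Here the obstruction comes from small smooth deformations and noise, and it is matched by a construction.

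Several ideas are borrowed. The cascade of patches, Gaussian features and pooling resembles the kernel networks of \cite{BM}. Gaussian embeddings of quotients appear in \cite{HR,ART}, and recursive embeddings insensitive to local shifts in the work of Ostrovsky and Rabani on edit distance \cite{OR}. The Fourier argument on a quotient by a code is due to Khot and Naor \cite{KN}. Nested rows of shifted copies are used for edit distance in \cite{AKO}, and in the recent proof that its $\ell^1$ distortion for length $N$ is $\exp(\Theta(\sqrt{\log N\log\log N}))$ \cite{OAI}. This is the closest precedent for Section \ref{seclim}. Our codes are the concatenated polynomial codes of \cite{AB}. No theorem from these papers is used in the proofs.

{\bf Notations:} Signals are real and $d\ge1$ is fixed. The letters $C,c$ denote positive constants which depend only on $d$ and may change from line to line. We write $|\cdot|$ for the norm of a vector or of an element of a Hilbert space, and for the operator norm of a matrix. The $\Ld$ norm of a scalar or Hilbert-valued function is $\|\cdot\|$. An affine map $g(y)=b+Ay$ has norm $|g|=|b|+|A|$. We use freely that $x\mapsto x-\tau(x)$ is a diffeomorphism whose Jacobian is at least $2^{-d}$ and equals $1+O(\|\nabla\tau\|_\infty)$.

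\section{Invariant Pooling Networks}\label{secnet}

Section \ref{secpool} defines a nonlinearity and a pooling which lose little information. Section \ref{secprop} cascades them and proves stability. Section \ref{secrec} reconstructs a diffeomorphism between two signals having nearly the same output. Section \ref{secnorm} combines these results to prove the following theorem.

\begin{theorem}\label{operator}
There exist a Hilbert space $\cH$ and an operator $\Phi:\LD\to\cH$ which is translation invariant and nonexpansive, with $|\Phi(f)|=\|f\|$, such that (\ref{lip}) holds for all $f\in\LD$ and all $\tau$, and such that for all $R\ge16$
\begin{equation}\label{inverse}
\forall f,h\in\cB_R,\qquad|\Phi(f)-\Phi(h)|\ge k^{-Ck}\,\eps_R\,D(f,h)^{14}.
\end{equation}
\end{theorem}

The operator does not depend on $R$. It is injective on templates modulo translations. Indeed, if $D(f,h)=0$ then the supports force a minimizing sequence of displacements to be locally bounded, and a subsequence converges locally uniformly to a constant.

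\subsection{Pooling of Gaussian Features}\label{secpool}

Let $\cX$ be a real separable Hilbert space and $W$ an isonormal Gaussian process on $\cX$, defined on the Gaussian probability space $\Omega=\R^{\mathbb N}$. For $p\in\cX$, set
\[
G(p)=\exp\big(W(p)/2-|p|^2/4\big)\in\Ld(\Omega).
\]
This function is positive, and a Gaussian integral gives
\begin{equation}\label{gauss}
\langle G(p),G(q)\rangle=e^{-|p-q|^2/8},\qquad|G(p)|=1,\qquad|G(p)-G(q)|\le|p-q|/2 .
\end{equation}

Fix an integer $J\ge1$. Let $\chi$ be the piecewise linear function equal to $0$ on $[0,1/2]$, to $1$ on $[1,2^J]$ and to $0$ on $[2^{J+1},\infty)$. The nonlinearity is
\[
E(p)=\frac1{8\sqrt J}\Big(2^m\chi(2^{-m}|p|)\,G(2^{-m}p)\Big)_{m\in\Z}\in\cX'=\Ld(\Omega\times\Z).
\]
Each term in the parenthesis is $3$-Lipschitz in $p$, and at most $J+2$ terms are nonzero at any $p$. Since $9\cdot2(J+2)\le64J$, the map $E$ is nonexpansive. It also satisfies $E(0)=0$.

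If $\nu$ is a $\sigma$-finite measure on a set $X$ and $p\in\Ld(\nu;\cX)$, the pooling of $p$ is
\[
\Pi_\nu p=\Big(\int_XE(p(x))^2\,d\nu(x)\Big)^{1/2}\in\cX',
\]
where the square and the root are taken pointwise on $\Omega\times\Z$. The triangle inequality in $\Ld(\nu)$, applied at each point of $\Omega\times\Z$, gives
\begin{equation}\label{pool}
|\Pi_\nu p-\Pi_\nu q|\le\|p-q\|,\qquad
|\Pi_{\varpi_1^2\nu}\,p-\Pi_{\varpi_2^2\nu}\,p|\le\|(\varpi_1-\varpi_2)\,p\|
\end{equation}
for nonnegative weights $\varpi_1,\varpi_2$. The next lemma shows that pooling $M$ values costs a factor of order $\sqrt{\log M}$, up to factors depending on $J$. It is proved in Appendix \ref{appsep}.

\begin{lemma}\label{sep}
Let $\nu$ be a probability measure and let $p,q:X\to\cX$ take at most $M\ge2$ values each. Set
\[
\eta=\sqrt{\log M}\,\Big(\sqrt J\,|\Pi_\nu p-\Pi_\nu q|+2^{-J}\|p\|+2^{-J}\|q\|\Big).
\]
(i) If $\nu(S)=v>0$, there is $x\in S$ such that $p(x)$ is within $C_v\,\eta$ of $q(X)\cup\{0\}$, where $C_v$ depends only on $v$.\\
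(ii) There are $x,x'\in X$ with $|p(x)-q(x')|\le C\eta$.
\end{lemma}

\subsection{Propagation and Stability to Diffeomorphisms}\label{secprop}

Let $\beta=2^{-n}$ and $\theta=\beta^2$, where $n\ge n_0$ and $n_0$ is a large integer depending on $d$. Let $\Gamma_\theta$ be the convex set of affine maps with $|g-\Id|\le\theta$. Its dimension is $d'=d+d^2$, and its elements satisfy $(1-\theta)B\subset g(B)\subset(1+\theta)B$. From now on $\nu=\varpi(g)^2dg$ is the probability measure on $\Gamma_\theta$ with
\[
\varpi(g)=c_d\,\theta^{-d'/2}\,(1-|g-\Id|/\theta)_+ .
\]

Let $u\in\Ld(\R^d;\cH)$, where $\cH$ is any real separable Hilbert space. Its patches at scale $\ell$ are
\[
P_{x,g}u(y)=u(x+\ell g(y)),\qquad y\in B .
\]
They belong to $\cX=\Ld(B;\cH)$, where $B$ has normalized Lebesgue measure. A layer pools the patches over $g$:
\[
U_\ell u(x)=\Pi_\nu\big(g\mapsto P_{x,g}u\big).
\]
The operator $U_\ell$ commutes with translations and $U_\ell0=0$. It is nonexpansive from $\Ld(\R^d;\cH)$ to $\Ld(\R^d;\cX')$, by (\ref{pool}) and because $\int|P_{x,g}u|^2dx=\|u\|^2$.

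Define the local norm $[u](x)^2=\ell^{-d}\int_{|z-x|\le3\ell}|u(z)|^2dz$, so that $\|[u]\|=C\|u\|$. For $g,g'\in\Gamma_{2\theta}$, a change of variable and an integration along the segment $[g,g']$ give
\begin{equation}\label{patch}
|P_{x,g}u|\le C[u](x),\qquad|P_{x,g}u-P_{x,g'}u|\le C\ell\,|g-g'|\,[\nabla u](x).
\end{equation}

Fix a smooth $\phi\ge0$ of integral $1$, supported in $B$, and write $\phi_s(x)=s^{-d}\phi(x/s)$. Appendix \ref{appcom} proves the following bounds, whose constants do not depend on $J$.

\begin{lemma}\label{com}
For all $u\in\Ld(\R^d;\cH)$,
\begin{equation}\label{smooth}
\|\nabla U_\ell u\|\le C(\theta\ell)^{-1}\|u\| .
\end{equation}
If also $\nabla u\in\Ld$, then
\begin{equation}\label{commut}
\|U_\ell L_\tau u-L_\tau U_\ell u\|\le C\big(\theta^{-1}\|\nabla\tau\|_\infty\|u\|+\ell^2\|H\tau\|_\infty\|\nabla u\|\big).
\end{equation}
For $f\in\LD$ and $s>0$, $\ \|(L_\tau f)\star\phi_s-L_\tau(f\star\phi_s)\|\le C\|\nabla\tau\|_\infty\|f\|$.
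\end{lemma}

The factor $\ell^2$ in (\ref{commut}) dictates the scales. We set
\begin{equation}\label{scales}
\ell_0=4,\qquad\ell_{j+1}=\theta\ell_j^2,\qquad s_j=\theta\ell_j=(4\theta)^{2^j}.
\end{equation}
For $K\ge2$, the network runs from fine to coarse scales:
\[
u_K=f\star\phi_{s_K},\qquad u_j=U_{\ell_j}u_{j+1}\ \ (0\le j<K),\qquad
\Phi_{K,n}(f)=\Big(\int u_0(x)^2dx\Big)^{1/2}.
\]
The last square and root are again pointwise. All layers use $J=C_1(K^2+n)$, where the integer $C_1$ is chosen in Section \ref{secrec}. By (\ref{smooth}),
\begin{equation}\label{fields}
\|u_j\|\le\|f\|,\qquad\|\nabla u_j\|\le C\|f\|/s_j\qquad(0\le j\le K).
\end{equation}

\begin{proposition}\label{stab}
The operator $\Phi_{K,n}$ is nonexpansive, $\Phi_{K,n}(0)=0$, and
\[
|\Phi_{K,n}(L_\tau f)-\Phi_{K,n}(f)|\le CK\beta^{-4}\|\tau\|_\star\|f\| .
\]
\end{proposition}

{\it Proof:} Each step is nonexpansive and maps $0$ to $0$. Let $u_j^\tau$ be the fields computed from $L_\tau f$. Since $\ell_j^2/s_{j+1}=\theta^{-2}$, (\ref{commut}) and (\ref{fields}) give
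\[
\|u_j^\tau-L_\tau u_j\|\le\|u_{j+1}^\tau-L_\tau u_{j+1}\|+C\theta^{-2}\|\tau\|_\star\|f\| .
\]
The term $j=K$ is bounded by the last assertion of Lemma \ref{com}, so $\|u_0^\tau-L_\tau u_0\|\le CK\theta^{-2}\|\tau\|_\star\|f\|$. Replacing $u_0$ by $L_\tau u_0$ multiplies $\int u_0^2\,dx$ pointwise by a factor $1+O(\|\nabla\tau\|_\infty)$. The result follows. $\Box$

\subsection{Recovery of Diffeomorphisms}\label{secrec}

The diffeomorphism will be assembled from affine maps on a tree of cubes, adapted to a template $h$. For $1\le j<K$, take a grid of cubes of diameter $\ell_j/2$, and let $Y_j$ be the set of points within $2\beta\ell_j$ of a face. By averaging over translations, the grid can be placed so that $\int_{Y_j}h^2\le C\beta$. The core $Q^\circ$ of one of its cubes is the set of points of $Q$ at distance at least $\beta\ell_j$ from $\partial Q$.

Let $\cQ_0=\{Q_0\}$ with $Q_0=Q_0^\circ=2B$. Let $\cQ_j$ be the set of cubes $Q$ of the $j$-th grid which lie in the core of some $\widehat Q\in\cQ_{j-1}$, called the parent of $Q$. Let $\Sigma$ be the union of the cores of the cubes in $\cQ_{K-1}$. Since $\ell_{j+1}\le\beta\ell_j$, an induction on $j$ shows that each point of $B$ outside all the $Y_j$ belongs to $\Sigma$. Hence
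\begin{equation}\label{lost}
\int_{\R^d\setminus\Sigma}h^2\le CK\beta .
\end{equation}
A {\it matching} assigns an affine map $\psi_Q$ to each $Q\in\cQ_j$, for $0\le j<K$, with
\begin{equation}\label{match}
|\nabla\psi_Q-I|\le3\theta,\qquad\sup_Q|\psi_Q-\psi_{\widehat Q}|\le6\theta\ell_j\ \mbox{ if }j\ge1 .
\end{equation}

\begin{lemma}\label{glue}
(i) If (\ref{match}) holds on the levels $0,\dots,j$, there is a smooth $\varphi_j:\R^d\to\R^d$ with $\|\nabla\varphi_j-I\|_\infty\le C\beta$, equal to $\psi_Q$ on $Q^\circ$ for all $Q\in\cQ_j$.\\
(ii) If $\|f\|=1$ and $\varphi$ is a ${\bf C}^2$ map such that $\|\nabla\varphi-I\|_\infty\le a\le1/2$ and $\|1_\Sigma(f\circ\varphi-h)\|\le a$, then $D(f,h)\le C\sqrt{a+K\beta}$.
\end{lemma}

{\it Proof:} For $Q\in\cQ_j$ with $j\ge1$, let $0\le\chi_Q\le1$ be smooth, supported in the interior of $Q$ and equal to $1$ on $Q^\circ$, with $|\nabla\chi_Q|\le C/(\beta\ell_j)$. Set $\varphi_0=\psi_{Q_0}$ and
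\[
\varphi_j=\varphi_{j-1}+\sum_{Q\in\cQ_j}\chi_Q\,(\psi_Q-\psi_{\widehat Q}).
\]
On $Q$ we have $\varphi_{j-1}=\psi_{\widehat Q}$, so $|\nabla\varphi_j-I|\le C\theta/\beta=C\beta$ there. Elsewhere the map is unchanged. The constants thus do not accumulate, which proves (i).

For (ii), $\|f\circ\varphi\|^2\le1+Ca$, while (\ref{lost}) gives $\|1_\Sigma f\circ\varphi\|^2\ge1-CK\beta-2a$. Both $f\circ\varphi$ and $h$ therefore have energy at most $C(a+K\beta)$ outside $\Sigma$. Taking $\tau=\Id-\varphi$ concludes. $\Box$

\begin{proposition}\label{rec}
There is a constant $C_2$ such that if $f,h\in\cB_R$, $K\ge k$ and $D(f,h)>C_2\sqrt{K\beta}$, then
\[
|\Phi_{K,n}(f)-\Phi_{K,n}(h)|\ge\beta^2\,(CK)^{-2K}\,2^{-K^2/4}.
\]
\end{proposition}

{\it Proof:} Let $u_j,v_j$ be the fields of $f,h$. Put $\delta=2^{-J}$ and $\Delta=|\Phi_{K,n}(f)-\Phi_{K,n}(h)|$. We construct a matching level by level, and control
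\[
e_j^2=\sum_{Q\in\cQ_j}\int_Q|u_{j+1}\circ\psi_Q-v_{j+1}|^2 .
\]

We first relate patches to affine maps. Given $x,x'\in\R^d$ and $g,g'\in\Gamma_\theta$, let $\psi$ be the affine map which sends $x+\ell_jg(y)$ to $x'+\ell_jg'(y)$. Then
\begin{equation}\label{aff}
|\nabla\psi-I|\le3\theta,\qquad|\psi(x)-x'|\le3\theta\ell_j ,
\end{equation}
and, with patches taken at scale $\ell_j$,
\begin{equation}\label{aff2}
\int_{x+(1-\theta)\ell_jB}|u_{j+1}\circ\psi-v_{j+1}|^2\le C\ell_j^d\,|P_{x',g'}u_{j+1}-P_{x,g}v_{j+1}|^2 .
\end{equation}

{\it Level $0$.} The output $\Phi_{K,n}(f)$ is the pooling of $(x,g)\mapsto P_{x,g}u_1$ for the measure $dx\otimes\nu$. The fields $u_1,v_1$ are supported in $2B$, so the pooling can be restricted to $X=8B\times\Gamma_\theta$, whose measure depends only on $d$. Let $S=B\times\Gamma_\theta$. Cut $S$ and $X\setminus S$ into $M$ cells of diameter at most $\delta s_1$, with $\log M\le CJ$. On each cell, replace the patches by their value at one point of the cell. By (\ref{fields}) they change by at most $C\delta$, and by (\ref{pool}) so do the pooled outputs.

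Apply Lemma \ref{sep}(i), with $p$ given by $v_1$ and $q$ by $u_1$. Since zero is itself a patch of $u_1$, we obtain $x\in B$, $x'\in\R^d$ and $g,g'\in\Gamma_\theta$ with
\[
|P_{x',g'}u_1-P_{x,g}v_1|\le CJ(\Delta+\delta).
\]
Let $\psi_{Q_0}$ be the associated affine map. As $Q_0\subset x+(1-\theta)\ell_0B$, (\ref{aff2}) gives $e_0\le CJ(\Delta+\delta)$.

{\it Level $j\ge1$.} With local norms at scale $\ell_j$, set
\[
N_u=[u_{j+1}]+s_{j+1}[\nabla u_{j+1}],\qquad N_v=[v_{j+1}]+s_{j+1}[\nabla v_{j+1}].
\]
By (\ref{fields}), $\|N_u\|+\|N_v\|\le C$. Take a net of $\Gamma_\theta$ of mesh $\delta s_{j+1}/\ell_j$. By (\ref{scales}) and $n\le J$, its size $M$ satisfies $\log M\le C2^jJ$. By (\ref{patch}), moving $g$ to the nearest point of the net changes $P_{x,g}u_{j+1}$ by at most $C\delta N_u(x)$, and likewise for $v_{j+1}$. Lemma \ref{sep}(ii) and (\ref{pool}) thus give, for any $x,x'$, two maps $g,g'\in\Gamma_\theta$ with
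\begin{equation}\label{step}
|P_{x',g'}u_{j+1}-P_{x,g}v_{j+1}|\le C2^{j/2}J\,\big(|u_j(x')-v_j(x)|+\delta N_u(x')+\delta N_v(x)\big).
\end{equation}

Let $\varphi_{j-1}$ be given by Lemma \ref{glue}(i), and let $F(x)$ be the last parenthesis in (\ref{step}) for $x'=\varphi_{j-1}(x)$. In each $Q\in\cQ_j$ choose a point $x$ where $F^2$ is at most its mean over $Q$. Let $\psi_Q$ be the affine map associated with $x,x',g,g'$. Since $x'=\psi_{\widehat Q}(x)$ and $Q$ has diameter $\ell_j/2$, (\ref{aff}) implies (\ref{match}). By (\ref{aff2}) and (\ref{step}),
\[
e_j^2\le C2^jJ^2\sum_{Q\in\cQ_j}\int_QF^2\le C2^jJ^2(e_{j-1}+\delta)^2 .
\]
The last inequality holds because $\varphi_{j-1}=\psi_{\widehat Q}$ on $Q$, and because $\varphi_{j-1}$ is a diffeomorphism with Jacobian at least $2^{-d}$.

{\it Conclusion.} Iterating gives, with a constant $C_0\ge2$ which does not depend on $C_1$,
\[
e_{K-1}\le\Lambda(\Delta+\delta),\qquad\Lambda=(C_0J)^K2^{K^2/4}.
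\]
Take $C_1=16\lceil C_0\rceil$. Then $K\log_2(C_0J)\le2K\sqrt{C_0J}\le J/2$ and $K^2/4+n\le J/2$, so $\Lambda\delta\le\beta$. Moreover $(K^2+n)^K\le K^{2K}e^{n/K}\le K^{2K}/\beta$, so
\[
\Lambda\le(CK)^{2K}2^{K^2/4}/\beta .
\]

Suppose that $\Delta\le\beta/\Lambda$. Then $e_{K-1}\le2\beta$. Since $s_K\le\beta\,2^{-2^K}\le\beta/R$, we also have $\|u_K-f\|+\|v_K-h\|\le2\beta$. Hence $\|1_\Sigma(f\circ\varphi_{K-1}-h)\|\le C\beta$, and Lemma \ref{glue} gives $D(f,h)\le C_2\sqrt{K\beta}$. This contradicts the hypothesis, so $\Delta>\beta/\Lambda$. $\Box$

\subsection{Norm Preservation and Inverse Bound}\label{secnorm}

We can now prove Theorem \ref{operator}. Define
\[
\Phi_*(f)=\big(K^{-2}2^{-5n}\Phi_{K,n}(f)\big)_{K\ge2,\ n\ge n_0},\qquad
\Phi(f)=\|f\|\;G\big(\Phi_*(f/\|f\|)\big),
\]
with $\Phi(0)=0$. By Proposition \ref{stab}, $\Phi_*$ is nonexpansive and satisfies (\ref{lip}), because $\sum_{K,n}K^{-2}2^{-2n}<\infty$.

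By (\ref{gauss}), $\Phi$ preserves the norm and is nonexpansive on the unit sphere. For unit vectors $a,b$ and $r,s\ge0$ we have $|ra-sb|^2=(r-s)^2+rs|a-b|^2$, so $\Phi$ is nonexpansive everywhere. If $\|f\|=1$, then $L_\tau f$ is within $C\|\nabla\tau\|_\infty$ of its normalization. Thus (\ref{lip}) passes from $\Phi_*$ to $\Phi$, and it extends to all $f$ by homogeneity. Constant fields $\tau$ give translation invariance.

Let $f,h\in\cB_R$ with $D=D(f,h)>0$, and note that $D\le2$. Take $K=\lceil k\rceil$ and the least $n\ge n_0$ such that $C_2\sqrt{K\beta}<D$. Then $\beta\ge cD^2/K$, and Proposition \ref{rec} gives
\[
|\Phi_*(f)-\Phi_*(h)|\ge K^{-2}\beta^7(CK)^{-2K}2^{-K^2/4}\ge k^{-Ck}\eps_RD^{14}.
\]
The left side is at most $2$, and (\ref{gauss}) shows that $|G(p)-G(q)|\ge c|p-q|$ when $|p-q|\le2$. This proves (\ref{inverse}). $\Box$

\section{Limits of Predefined Representations}\label{seclim}

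We construct templates indexed by the words of a finite vector space. Small deformations add the elements of a subspace, noise modifies a few coordinates, and the class is carried by one further direction. Section \ref{seccode} shows that this direction is invisible to characters of small support. Section \ref{sectemp} defines the templates, and Section \ref{secmargin} proves the following theorem.

\begin{theorem}\label{lower}
For $R$ large enough, there is a finite set of pairs $(f,h)\in\cB_R^2$ with the following properties. Each pair satisfies
\[
\forall\tau,\qquad\|L_\tau f-h\|\ge1-C/k .
\]
For every $0<\eps\le1/2$ and every representation $\Psi$, the margin of $\Psi$ on one of these pairs is at most
\begin{equation}\label{marg}
6\exp\big(-k^{-Ck}\,\eps^2/\eps_R^2\big).
\end{equation}
\end{theorem}

\subsection{Nested Codes}\label{seccode}

In this section $K$ is a large integer, to be related to $R$ later. For $0\le j<K$, let $r_j=2^j$ and $n_j=K^22^j$. Let $q$ be a prime between $K^22^K$ and $2K^22^K$.

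We define a vector space $Z_j$ over $\F_q$, a subspace $V_j$ and a vector $\lambda_j$ by descending induction. Start from $Z_K=\F_q$, $V_K=\{0\}$ and $\lambda_K=1$. For $j<K$ set $Z_j=Z_{j+1}^{n_j}$. A polynomial $P\in\F_q[X]$ defines the word
\[
\langle P\rangle_j=\big(P(i)\,\lambda_{j+1}\big)_{1\le i\le n_j}\in Z_j ,
\]
and we set
\[
V_j=V_{j+1}^{n_j}+\{\langle P\rangle_j:\deg P<r_j\},\qquad\lambda_j=\langle X^{r_j}\rangle_j .
\]
Thus $Z_0=\F_q^N$ with $N=\prod_jn_j$. We write $w=\prod_jr_j=2^{K(K-1)/2}$, so that $w\le N$.

\begin{lemma}\label{weight}
If $\xi\in Z_0$ is orthogonal to $V_0$ and $\xi\cdot\lambda_0\ne0$, then $\xi$ has at least $w$ nonzero coordinates.
\end{lemma}

{\it Proof:} Let $\xi=(\xi_i)\in Z_j$ be orthogonal to $V_j$, with $\xi\cdot\lambda_j\ne0$. Each $\xi_i$ is orthogonal to $V_{j+1}$. The numbers $y_i=\xi_i\cdot\lambda_{j+1}$ are not all zero, and $\sum_iy_iP(i)=0$ whenever $\deg P<r_j$. The points $1,\dots,n_j$ are distinct in $\F_q$, so Lagrange interpolation shows that more than $r_j$ of the $y_i$ are nonzero. The same hypothesis therefore holds at level $j+1$ for more than $r_j$ of the $\xi_i$. The lemma follows by induction. $\Box$

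\subsection{Coded Templates}\label{sectemp}

Let $T=2^{4K^2}$ and $\zeta=2^{-2K^2}$. Starting from $\rho_0=1$, define lengths by
\[
a_j=\zeta\rho_j^2,\qquad b_j=a_j\,T^{-r_j},\qquad\rho_{j+1}=10^{-n_j-2}\,b_j .
\]
A signal of level $j$ has length $a_j$ and is surrounded by an empty interval of length about $\rho_j$. The relation $a_j=\zeta\rho_j^2$ is what allows a small ${\bf C}^2$ deformation to shift it by its own length.

We define $W_j[z]\in\Ld(\R)$ for $z\in Z_j$. Fix a smooth $\phi_1\ge0$ of norm $1$, supported in $[0,1]$. For $z\in\{0,\dots,q-1\}=Z_K$, let $W_K[z]$ be the dilation of $\phi_1$ to the width $a_KK^{-2z}$, normalized in $\Ld$. For $j<K$ and an integer $0\le t<T^{r_j}$, write $t=\sum_{m<r_j}t_mT^m$ in base $T$, and let $P_t=\sum_mt_mX^m\in\F_q[X]$. Set
\[
W_j[z](x)=\frac1{\sqrt{n_jT^{r_j}}}\sum_{t=0}^{T^{r_j}-1}\sum_{i=1}^{n_j}W_{j+1}\big[(z+\langle P_t\rangle_j)_i\big](x-x_{t,i}),
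\]
where $x_{t,i}=tb_j+10^i\rho_{j+1}$. Each term is called a child, and the children with the same $t$ form a block.

A child is supported in $x_{t,i}+[0,a_{j+1}]$, and a block in $tb_j+[0,b_j/50]$. The points $x_{t,i}$ are at least $90\rho_{j+1}$ apart. It follows that $W_j[z]$ is nonnegative, has norm $1$ and is supported in $[0,a_j]$.

For $x=(x_1,x')\in\R\times\R^{d-1}$, the templates are
\[
f_z(x)=W_0[z](x_1)\,\phi_2(x'),\qquad z\in Z_0 .
\]
Here $\phi_2\ge0$ is smooth, of norm $1$ and supported in $|x'|\le1/2$. It is omitted if $d=1$. If $z$ and $z'$ differ in at most $m$ of their $N$ coordinates, an induction on the level gives
\begin{equation}\label{ham}
\|f_z-f_{z'}\|^2\le2m/N .
\end{equation}

The numbers $y_j=\log_2(1/\rho_j)$ satisfy $y_{j+1}\le2y_j+CK^22^j$, so $y_K\le CK^32^K$. The narrowest bump has width at least $a_KK^{-2q}$. Hence
\begin{equation}\label{band}
\log_2\|\nabla f_z\|\le C_3K^32^K
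\end{equation}
for a constant $C_3$.

The next two lemmas are proved in Appendices \ref{appnear} and \ref{appfar}. Translating a row by whole blocks adds a polynomial of degree less than $r_j$ to its word. No diffeomorphism of bounded distortion can add the monomial $X^{r_j}$.

\begin{lemma}\label{near}
For $z\in Z_0$ and $v\in V_0$ there is $\tau$ with $\|\tau\|_\star\le2^{-K^2}$ and $\|L_\tau f_z-f_{z+v}\|\le2^{-K^2}/2$.
\end{lemma}

\begin{lemma}\label{far}
For all $z\in Z_0$ and all $\tau$, $\ \|L_\tau f_z-f_{z+\lambda_0}\|\ge1-C/K$.
\end{lemma}

\subsection{Decay of the Margin}\label{secmargin}

We prove Theorem \ref{lower} with the pairs $(f_z,f_{z+\lambda_0})$. Let $K$ be the largest integer such that $C_3K^32^K\le\log_2R$. By (\ref{band}), the templates belong to $\cB_R$. Since $K\ge k-C\log k$,
\begin{equation}\label{wbound}
w\ge k^{-Ck}\eps_R^{-2}.
\end{equation}
The first assertion is Lemma \ref{far}. For the second, it suffices to bound a margin by $6\exp(-\eps^2w/16)$. Margins are at most $2$, so we may assume that $\eps^2w\ge16$. Then $\eps\ge2^{-K^2}$, and $m=\lfloor\eps^2N/8\rfloor$ satisfies $m\ge\eps^2N/16$.

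Let $v$ be uniform in $V_0$. Independently, choose a uniformly random set of $m$ coordinates, and let $y\in Z_0$ have independent uniform entries on this set and vanish elsewhere. By (\ref{ham}), $\|f_{z+v+y}-f_{z+v}\|\le\eps/2$. Lemma \ref{near} then shows that $f_{z+v+y}\in\cO_\eps(f_z)$ for every outcome. The mean
\[
\overline\Psi(z)=\mathbb E\,\Psi(f_{z+v+y})
\]
thus lies in the convex hull of $\Psi(\cO_\eps(f_z))$.

Complexify the Hilbert space and expand $z\mapsto\Psi(f_z)$ over the characters $e^{2\pi i\xi\cdot z/q}$, with coefficients $\widehat\Psi(\xi)$. By Parseval's formula, $\sum_\xi|\widehat\Psi(\xi)|^2\le1$. The coefficients of $\overline\Psi$ are $\mu(\xi)\widehat\Psi(\xi)$. The multiplier $\mu(\xi)$ vanishes unless $\xi$ is orthogonal to $V_0$, and it then equals the probability that the random set misses the support of $\xi$. If $\xi\cdot\lambda_0\ne0$, Lemma \ref{weight} gives
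\[
\mu(\xi)\le(1-m/N)^w\le e^{-\eps^2w/16}.
\]
A second application of Parseval's formula yields
\begin{align*}
q^{-N}\sum_z|\overline\Psi(z+\lambda_0)-\overline\Psi(z)|^2
&=\sum_\xi|e^{2\pi i\xi\cdot\lambda_0/q}-1|^2\,\mu(\xi)^2\,|\widehat\Psi(\xi)|^2\\
&\le4e^{-\eps^2w/8}.
\end{align*}
Some pair therefore has margin at most $2e^{-\eps^2w/16}$, and (\ref{wbound}) gives (\ref{marg}). $\Box$

The proof bounds the mean square margin over a uniformly random $z$, so the obstruction is not confined to exceptional pairs in this family. It also shows that the factor $\eps_R$ in Theorem \ref{operator} cannot be improved.

\begin{corollary}\label{optimal}
Let $\Phi$ be a nonexpansive operator from $\LD$ to a Hilbert space which satisfies (\ref{lip}), with a constant $C_\Phi$, for functions supported in $B$. For $R$ large there are $f,h\in\cB_R$ with $D(f,h)\ge1-C/k$ and
\[
|\Phi(f)-\Phi(h)|\le(1+C_\Phi)\,k^{Ck}\eps_R .
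\]
\end{corollary}

{\it Proof:} The classes of templates are bounded in $\LD$, so $\Psi=(\Phi-\Phi(0))/C$ has norm at most $1$ on them. Set $\Psi=0$ elsewhere. The set $\Phi(\cO_\eps(f))$ lies in the ball of center $\Phi(f)$ and radius $(1+C_\Phi)\eps$. Hence $|\Phi(f)-\Phi(h)|$ is at most $2(1+C_\Phi)\eps$ plus $C$ times the margin of $\Psi$. Apply Theorem \ref{lower} with $\eps=k^{C'k}\eps_R$, where $C'$ is large enough for (\ref{marg}) to be less than $\eps$. $\Box$

\section{Predefined and Adapted Filters}\label{secthr}

Section \ref{secT} combines the two bounds. Section \ref{secA} shows that the classification problem stays easy above the threshold if the filters are taken from a template.

\subsection{Threshold}\label{secT}

\begin{theorem}\label{threshold}
There is a constant $C$, depending only on $d$, such that for $R$ large enough:\\
(i) if $\eps\le k^{-Ck}\eps_R$, then $\gamma(R,\eps)\ge1$;\\
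(ii) if $k^{Ck}\eps_R\le\eps\le1/2$, then $\gamma(R,\eps)\le\exp(-k^k)$.
\end{theorem}

{\it Proof:} The pairs of Theorem \ref{lower} are distinct, so (ii) follows from (\ref{marg}).

For (i), let $\Phi$ be the operator of Theorem \ref{operator}. It separates distinct templates by at least $10\sigma$, for some $\sigma\ge k^{-C'k}\eps_R$. Set $\Psi=G(\Phi/\sigma)$. By (\ref{gauss}), $|\Psi(f)-\Psi(h)|\ge7/5$ if $f$ and $h$ are distinct. By (\ref{lip}) and (\ref{gauss}), $\Psi(\cO_\eps(f))$ lies in a ball of center $\Psi(f)$ and radius $C'\eps/\sigma$. This radius is at most $1/5$ when $C$ is large enough, so the margin is at least $1$. $\Box$

In case (i) each class has diameter at most $2/5$ in the feature space. The nearest neighbor rule, with one arbitrary example per class, then makes no error. In case (ii) we have $k^k=(\log_2R)^{\log_2k}$. Whatever the representation, some pair of classes cannot be separated with values $\pm1$ by a weight vector of polynomial, or even quasi-polynomial, norm.

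\subsection{Filters Taken from a Template}\label{secA}

The tree of Section \ref{secrec} defines a deformable part model \cite{FE}. Such models are convolutional networks with pooling by extrema \cite{GIDM}.

\begin{proposition}\label{adapted}
For $R$ large and $h\in\cB_R$, there are a functional $N_h$ on $\LD$ and a number $t\ge ck^{-2}$ such that, for $\eps\le ck^{-4}$,
\[
N_h\le t\ \mbox{ on }\cO_\eps(h),\qquad N_h\ge2t\ \mbox{ on }\cO_\eps(f)
\]
for every $f\in\cB_R$ with $D(f,h)\ge1/2$. It is computed from local energies of the input and its correlations with affinely transformed pieces of $h$, by $O(k)$ layers of sums and minima, with $R^{O(1)}$ units per unit volume.
\end{proposition}

{\it Proof:} We use the notations of Section \ref{secnet}. Let $\beta$ be a power of $2$ between $c_0/k$ and $2c_0/k$, where $c_0$ is a small constant. Let $K$ be the least integer with $s_K\le\beta/R$. For large $R$ we have $2<K\le\lceil k\rceil$ and $s_K=s_{K-1}^2>(\beta/R)^2$.

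Consider only affine maps whose coefficients are multiples of $c_1s_K$. The constant $c_1$ is chosen so that rounding moves the points of $2B$, and the linear part, by at most $s_K$. For $Q\in\cQ_{K-1}$, and then for $Q$ in the lower levels, define
\[
C_Q(\psi)=\int_{Q^\circ}|F\circ\psi-h|^2,\qquad C_Q(\psi)=\sum_{\widehat{Q'}=Q}\ \min_{\psi'}C_{Q'}(\psi').
\]
The minimum is over the maps $\psi'$ which satisfy (\ref{match}) on $Q'$ relative to $\psi$. Let $N_h(F)$ be the infimum of $C_{Q_0}(\psi)$ over $|\nabla\psi-I|\le3\theta$. This is the infimum of $\|1_\Sigma(F\circ\varphi_{K-1}-h)\|^2$ over rounded matchings. The numbers of cubes, and of maps per unit volume of translations, are polynomial in $1/s_K$, which gives the stated size. We take $\eps\le c\theta^2$, which is of order $k^{-4}$.

Let $F=L_\tau h+e\in\cO_\eps(h)$ and $\kappa=(\Id-\tau)^{-1}$, so that $\|\nabla\kappa-I\|_\infty+\|H\kappa\|_\infty\le C\eps$. Let $\psi_Q$ be the rounded first order Taylor polynomial of $\kappa$ at the center of $Q$. On $Q\in\cQ_j$,
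\[
|\psi_Q-\kappa|\le C\eps\ell_j^2+s_K\le2s_{j+1}.
\]
These maps thus form a matching, and $|\varphi_{K-1}-\kappa|\le2s_K$ on $\Sigma$. Integrate $\nabla L_\tau h$ along the segment between the two maps, and use $(L_\tau h)\circ\kappa=h$. This gives $\|1_\Sigma(F\circ\varphi_{K-1}-h)\|\le C(s_KR+\eps)\le C\beta$. Hence $N_h(F)\le t$, where $t=C\beta^2$.

Conversely, let $F=L_\tau f+e\in\cO_\eps(f)$ with $N_h(F)<2t$. For some matching, the map $\varphi=(\Id-\tau)\circ\varphi_{K-1}$ satisfies the hypotheses of Lemma \ref{glue}(ii) with $a=C\beta$. Hence $D(f,h)\le C\sqrt{K\beta}$, which is less than $1/2$ if $c_0$ is small enough. $\Box$

For $k^{Ck}\eps_R\le\eps\le ck^{-4}$, a network of polynomial size adapted to one template therefore solves, with a gap of order $k^{-2}$, a problem on which every predefined representation has a superpolynomially small margin.

These results have limits. They are asymptotic in $R$. The operator of Theorem \ref{operator} has infinitely many channels, and we give no fast algorithm for it. Theorem \ref{lower} bounds margins; it does not bound the dimension of a representation or the sample size of every learning rule. Its templates are artificial, and the threshold may be higher on a restricted family of natural signals. Finally, we do not know whether (\ref{marg}) is the true rate of decay of $\gamma(R,\eps)$ above the threshold.

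\appendix

\section{Proof of Lemma \ref{sep}}\label{appsep}

Let $\rho$ be the distance between the finite sets $p(S)$ and $q(X)\cup\{0\}$. We may assume that $\rho>0$. Set $t=\sqrt{8\log(8M/v)}$, so that $1\le t\le C_v\sqrt{\log M}$. Choose $\sigma=2^m$ with $\rho/(2t)<\sigma\le\rho/t$.

If $2^J\sigma\le\sqrt{2/v}\,\|p\|$, then $\rho\le2t\sigma\le C_v\eta$ and (i) is proved. Otherwise, by Chebyshev's inequality, the set $S'=\{x\in S:|p(x)|\le2^J\sigma\}$ has measure at least $v/2$. On this set $|p|\ge\rho\ge\sigma$, so $\chi(|p|/\sigma)=1$.

The components of index $m$ of $\Pi_\nu p$ and $\Pi_\nu q$ are $\sigma F_p/(8\sqrt J)$ and $\sigma F_q/(8\sqrt J)$, where
\[
F_p^2=\int\chi(|p|/\sigma)^2G(p/\sigma)^2d\nu
\]
and $F_q$ is defined likewise. Let $F^2=\int_{S'}G(p/\sigma)^2d\nu$. Then $0\le F\le F_p$ pointwise, and $|F|^2=\nu(S')\ge v/2$.

Let $p_i$ be the values of $p$ on $S'$ and $q_j$ the values of $q$, taken on sets of measures $a_i$ and $b_j$. Pointwise,
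\[
F\le\sum_i\sqrt{a_i}\,G(p_i/\sigma),\qquad F_q\le\sum_j\sqrt{b_j}\,G(q_j/\sigma).
\]
Both $\sum\sqrt{a_i}$ and $\sum\sqrt{b_j}$ are at most $\sqrt M$, and $|p_i-q_j|\ge t\sigma$. By (\ref{gauss}), $\langle F,F_q\rangle\le Me^{-t^2/8}=v/8$. It follows that
\[
\langle F,F_p-F_q\rangle\ge|F|^2-v/8\ge\tfrac34|F|^2 ,
\]
and hence $|F_p-F_q|\ge\sqrt v/2$. Therefore $\rho\le2t\sigma\le32\,t\sqrt{J/v}\;|\Pi_\nu p-\Pi_\nu q|$, which proves (i).

To prove (ii), apply (i) with $S=X$ to $(p,q)$ and to $(q,p)$. Either one of the two applications gives the required pair, or a value of $p$ and a value of $q$ are both within $C\eta$ of zero.

\section{Proof of Lemma \ref{com}}\label{appcom}

For an affine map $\alpha$ with $|\alpha-\Id|\le\theta/4$, set
\[
U^\alpha u(x)=\Pi_\nu\big(g\mapsto P_{x,\alpha\circ g}u\big).
\]
The change of variable $g\mapsto\alpha\circ g$ has Jacobian $(\det\nabla\alpha)^{d+1}$. It shows that $U^\alpha u(x)$ is the pooling of $g\mapsto P_{x,g}u$ for the measure $\varpi_\alpha^2\,dg$, where
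\[
\varpi_\alpha(g)=(\det\nabla\alpha)^{-(d+1)/2}\,\varpi(\alpha^{-1}\circ g).
\]
This weight is supported in $\Gamma_{2\theta}$, whose volume is $C\theta^{d'}$. On this set $|\alpha^{-1}\circ g-g|\le C|\alpha-\Id|$, so $|\varpi_\alpha-\varpi|\le C\theta^{-d'/2-1}|\alpha-\Id|$. By (\ref{pool}) and (\ref{patch}),
\begin{equation}\label{key}
|U^\alpha u(x)-U_\ell u(x)|\le C\theta^{-1}|\alpha-\Id|\,[u](x).
\end{equation}

If $\alpha$ is the translation by $z/\ell$, then $U^\alpha u(x)=U_\ell u(x+z)$. Hence, for small $z$,
\[
\|U_\ell u(\cdot+z)-U_\ell u\|\le C|z|(\theta\ell)^{-1}\|u\| ,
\]
which proves (\ref{smooth}).

If $\|\nabla\tau\|_\infty>\theta/4$, then (\ref{commut}) holds because both terms on its left have norm at most $2^{d/2}\|u\|$. Otherwise let $\varphi=\Id-\tau$. Fix $x$, and let $\alpha$ be the linear map $\nabla\varphi(x)$. With $z=\ell g(y)$, the patches $P_{x,g}L_\tau u$ and $P_{\varphi(x),\alpha\circ g}u$ evaluate $u$ at the points
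\[
\varphi(x+z)\qquad\mbox{and}\qquad\varphi(x)+\nabla\varphi(x)z ,
\]
whose distance is at most $C\ell^2\|H\tau\|_\infty$. Every convex combination of these two maps of $z$ has a derivative within $\theta/4$ of $I$, and sends $2\ell B$ into $\varphi(x)+3\ell B$. Integrating $\nabla u$ along the segment and changing variables gives
\[
|P_{x,g}L_\tau u-P_{\varphi(x),\alpha\circ g}u|\le C\ell^2\|H\tau\|_\infty[\nabla u](\varphi(x)).
\]
By (\ref{pool}), the same bound holds for $|U_\ell L_\tau u(x)-U^\alpha u(\varphi(x))|$. Adding (\ref{key}) at the point $\varphi(x)$ and taking the $\Ld$ norm in $x$ proves (\ref{commut}).

Finally, $(L_\tau f)\star\phi_s-L_\tau(f\star\phi_s)$ is the image of $L_\tau f$ by the integral operator with kernel
\[
\phi_s(x-y)-\phi_s(\varphi(x)-\varphi(y))\det\nabla\varphi(y).
\]
This kernel vanishes for $|x-y|>2s$ and is bounded by $Cs^{-d}\|\nabla\tau\|_\infty$. Young's inequality gives the last assertion, which is also contained in \cite{Mallat}.

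\section{Proof of Lemma \ref{near}}\label{appnear}

Let $0\le\vartheta\le1$ be smooth, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Let $\mu=2^{-K^2}/(2K)$. We prove by descending induction that for each $v\in V_j$ there is a smooth $\tau:\R\to\R$, supported in $[-\rho_j,\rho_j]$, with $\|\tau''\|_\infty\le\zeta\|\vartheta''\|_\infty$ and
\begin{equation}\label{induc}
\forall z\in Z_j,\qquad\|L_\tau W_j[z]-W_j[z+v]\|\le(K-j)\,\mu .
\end{equation}
For large $K$ such a $\tau$ satisfies $\|\tau'\|_\infty\le2\|\tau''\|_\infty\le1/2$, so $\Id-\tau$ maps $[-\rho_j,\rho_j]$ onto itself. For $j=K$ we take $\tau=0$.

Let $j<K$ and $v=(v_i)_i+\langle P\rangle_j$, with $v_i\in V_{j+1}$ and $\deg P<r_j$. Let $\tau_i$ be the field associated with $v_i$, and set
\[
\tau^\flat(x)=\sum_{t,i}\tau_i(x-x_{t,i}).
\]
The terms have disjoint supports, contained in $[0,a_j]$, so $\tau^\flat$ satisfies the required bound on its second derivative. Each term acts on one child. With $z'=z+(v_i)_i$, the induction hypothesis and the disjointness of supports give
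\[
\|L_{\tau^\flat}W_j[z]-W_j[z']\|\le(K-j-1)\,\mu .
\]

Write $P=P_{t^*}$, where the digits of $t^*$ lie in $\{0,\dots,q-1\}$, and let $y=t^*b_j\le a_j$. If all digits of $t$ are at most $T-q$, the sum $t+t^*$ has no carry and $P_{t+t^*}=P_t+P$. Block $t$ of $W_j[z+v]$ then coincides with block $t+t^*$ of $W_j[z']$, translated by $-y$. This holds for a fraction at least $1-r_jq/T$ of the blocks. Both signals are nonnegative and have norm $1$, so for large $K$
\[
\|W_j[z'](\cdot+y)-W_j[z+v]\|\le\sqrt{2r_jq/T}\le\mu .
\]

Now set
\[
\tau(x)=-y\,\vartheta(x/\rho_j)+\tau^\flat(x+y).
\]
The second term is supported in $[-a_j,a_j]$, where the first is constant. The second derivative of the first term is at most $a_j\rho_j^{-2}\|\vartheta''\|_\infty=\zeta\|\vartheta''\|_\infty$. The bound on $\tau''$ is thus preserved. Moreover
\[
L_\tau W_j[z](x)=\big(L_{\tau^\flat}W_j[z]\big)(x+y).
\]
This identity is immediate for $|x|\le\rho_j/2$, and both sides vanish for $|x|>\rho_j/2$ because $a_j<\rho_j/4$. This proves (\ref{induc}).

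For $j=0$, the field $(\tau(x_1),0,\dots,0)$ has size at most $3\zeta\|\vartheta''\|_\infty\le2^{-K^2}$, and the error is at most $K\mu=2^{-K^2}/2$.

\section{Proof of Lemma \ref{far}}\label{appfar}

Let $o_j$ be the supremum of
\begin{equation}\label{overlap}
\int W_j[z](\varphi(x))\;W_j[z+a\lambda_j](x)\,\sqrt{\varphi'(x)}\,dx
\end{equation}
over $z\in Z_j$, $a\in\F_q\setminus\{0\}$ and all ${\bf C}^1$ maps $\varphi$ of $\R$ with $1/2\le\varphi'\le2$. For any two functions of norm $1$, such an integral is at most $1$. Its supremum over $\varphi$ is unchanged if either function is translated.

For $j=K$, the two bumps have widths in ratio at least $K^2$. Bounding the wider one in ${\bf L}^\infty$ and the narrower one in ${\bf L}^1$ gives $o_K\le C/K$.

Let $j<K$ and fix $\varphi$. We say that a block or a child of $W_j[z]$ meets one of $W_j[z+a\lambda_j]$ if its supporting interval intersects the image by $\varphi$ of the other's. The gaps between blocks are more than twice their lengths, and the same holds for children. Each block therefore meets at most one block, and each child at most one child, in either direction.

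Consider two blocks $t,t'$ which meet. Since $\varphi$ is increasing, the pairs $(i,i')$ of their children which meet increase in both indices. Within a block, the distance from a point of child $i$ to a point of any earlier child lies between $0.8\cdot10^i\rho_{j+1}$ and $10^i\rho_{j+1}$. Comparing a later pair with the first pair gives $0.4\le10^{i-i'}\le2.5$. Thus $i=i'$ for every pair except possibly the first.

The words carried by the two children of index $i$ differ by
\[
\big(a\,i^{r_j}+P_{t'}(i)-P_t(i)\big)\,\lambda_{j+1}.
\]
The coefficient is a polynomial of degree $r_j$ in $i$, so it vanishes for at most $r_j$ indices. The two blocks thus contribute at most $(1+r_j+n_jo_{j+1})/(n_jT^{r_j})$ to (\ref{overlap}). At most $T^{r_j}$ pairs of blocks meet, so
\[
o_j\le o_{j+1}+(1+r_j)/n_j\le o_{j+1}+2/K^2 .
\]
Summing over $j$ gives $o_0\le C/K$.

Let $\tau=(\tau_1,\dots,\tau_d)$ satisfy $\|\nabla\tau\|_\infty\le1/2$. For each $x'$, the map $x_1\mapsto x_1-\tau_1(x_1,x')$ has its derivative in $[1/2,3/2]$. All the functions involved are nonnegative, so
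\[
\langle L_\tau f_z,f_{z+\lambda_0}\rangle\le\sqrt2\,\|\phi_2\|_\infty\|\phi_2\|_1\,o_0\le C/K .
\]
Since $f_{z+\lambda_0}$ has norm $1$, this implies $\|L_\tau f_z-f_{z+\lambda_0}\|\ge1-C/K$.

\end{document}
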